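\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\fit}{Fit}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{The Rank Problem for Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a polycyclic-by-finite group, given by a finite presentation. We prove that the least number $d(G)$ of generators of $G$, and a generating set of that size, can be computed. This answers a question of Kassabov and Nikolov. The algorithm lifts generating tuples along a normal series, as the algorithm of Lucchini and Thakkar does for finite groups. The lemma of Gasch\"utz that underlies the finite case is false for infinite normal subgroups, and we prove an arithmetic substitute for it. We also show that one can decide whether a finitely presented group maps onto a given virtually abelian group.
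\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group and let $d(G)$ be its rank, that is, the least number of elements that generate it. The rank problem for a class of groups asks for an algorithm which takes a finite presentation of a group in the class and returns its rank. No such algorithm exists for hyperbolic groups \cite{BMS}, while for a nilpotent group it is enough to look at the abelianization. Polycyclic-by-finite groups have an extensive algorithmic theory \cite{BCRS}, including a solution of the isomorphism problem \cite{Segal}, but that theory does not provide the rank.

\begin{question}\label{q}
Is there an algorithm that computes $d(G)$ for every polycyclic-by-finite group $G$?
\end{question}

Question \ref{q} was posed by Kassabov and Nikolov \cite{KN}, who pointed out that the answer was unknown even for virtually abelian groups. To our knowledge it has remained open. The strongest general result is the theorem of Linnell and Warhurst \cite{LW} that $d(\widehat G)\leq d(G)\leq d(\widehat G)+1$ for polycyclic $G$, where $\widehat G$ is the profinite completion. The paper \cite{KN} gives another proof, and a sufficient condition for $d(G)=d(\widehat G)$. For the groups $\ZZ^n\rtimes\ZZ$, Levitt and Metaftsis \cite{LeM} showed that one can decide whether the rank is $2$.

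If $d(G)\leq d$, an exhaustive search will confirm it, so the difficulty is to certify that $d(G)>d$. Finite quotients cannot do this. For a standard example, let $M$ be the non-principal ideal $(2,\sqrt{10})$ of $\ZZ[\sqrt{10}]$ and let $\ZZ$ act on $M$ through the unit $3+\sqrt{10}$. Then $M\rtimes\ZZ$ has rank $3$, but all its finite quotients are $2$-generated.

For finite groups, Lucchini and Thakkar \cite{LT} compute a generating set of minimum size in time polynomial in the order of the group, extending a method for soluble groups from \cite{LuM}. Say that a generating tuple $(t_1,\dots,t_d)$ of a quotient $G/N$ is \emph{liftable} if there are $g_i\in t_i$ with $G=\langle g_1,\dots,g_d\rangle$. Their starting point is a lemma of Gasch\"utz \cite{Gas}.

\begin{lemma}\label{gas}
If $N$ is a finite normal subgroup of $G$ and $d(G)\leq d$, then every generating $d$-tuple of $G/N$ is liftable.
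\end{lemma}

The algorithm of \cite{LT} descends a chief series, correcting the current tuple by elements of the next factor. It works for two reasons. By Lemma \ref{gas} it does not matter which tuple was chosen at the previous stage, and at each stage only a short list of corrections has to be examined.

We follow the same plan. When the factors are infinite there are infinitely many corrections, and Lemma \ref{gas} fails: the generator $2$ of $\ZZ/5\ZZ$ does not lift to a generator of $\ZZ$. However, both ingredients have substitutes. We construct normal subgroups $K\geq M\geq D$ of $G$ such that $G/K$ is centre-by-finite, $G/M$ is virtually nilpotent, $M/D$ is free abelian, and $D$ has no effect on generation. We show that the liftability of a given tuple from $G/K$ to $G/M$, or from $G/M$ to $G$, can be decided by a finite computation (Proposition \ref{lift} and Corollary \ref{nilp}). In place of Lemma \ref{gas}, we prove that the liftability of a generating tuple of $G/M$ depends only on its image in $G/K$ (Proposition \ref{subst}). Up to Nielsen transformations, $G/K$ has finitely many generating $d$-tuples. This leads to a positive answer to Question \ref{q}.

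\begin{thm}\label{main}
There is an algorithm which, given a finite presentation of a polycyclic-by-finite group $G$, computes $d(G)$ and a generating set of $G$ of cardinality $d(G)$.
\end{thm}

The lifting step also applies to the epimorphism problem. This problem is undecidable for nilpotent targets \cite{Rem}. Friedl and L\"oh \cite{FL} solved it for targets that are virtually cyclic, or direct products of an abelian and a finite group, and left open the case of a general virtually abelian target. Further special cases are treated in \cite{ESW}.

\begin{thm}\label{epi}
There is an algorithm which, given finite presentations of a group $\Gamma$ and of a virtually abelian group $Q$, decides whether $Q$ is an epimorphic image of $\Gamma$.
\end{thm}

The proofs rely on the algorithms of Grunewald and Segal for arithmetic groups and on the strong approximation theorem. We make no claim about the running time.

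\section{Omissible subgroups and reduced pairs}

Polycyclic-by-finite groups will be given by finite presentations, and their subgroups by finite sets of words. By \cite{BCRS} one can decide membership in a subgroup, find a presentation of a subgroup, and find generators of normal closures, intersections, centralizers and the Fitting subgroup. In particular one can test whether a tuple generates, and compute the terms of the derived and lower central series.

Groups act on the left, and an abelian normal subgroup is regarded as a module under conjugation. A derivation from $G$ to a module $W$ is a map $\delta$ with $\delta(gh)=\delta(g)+g\delta(h)$, and $\der(G,W)$ is the group of all derivations.

A normal subgroup $D$ of $G$ is \emph{omissible} if $HD=G$ implies $H=G$ for every subgroup $H$. In that case a tuple generates $G$ if and only if it generates $G$ modulo $D$. If $D_1$ is omissible in $G$ and $D_2/D_1$ is omissible in $G/D_1$, then $D_2$ is omissible in $G$.

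\begin{lemma}\label{omit}
Let $G$ be a group.
\begin{enumerate}[(i)]
\item If $N$ is a nilpotent normal subgroup of $G$, then $N'$ is omissible.
\item If $M$ is an abelian normal subgroup of $G$ and $J$ is an ideal of $\ZZ G$ with $J^kM=0$ for some $k$, then $JM$ is omissible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $HN'=G$, then $N=(H\cap N)N'$, and nilpotency gives $H\cap N=N$. If $H$ supplements $JM$, then $M_0=H\cap M$ is normal in $G$ and $M=M_0+JM$. Hence $M=M_0+J^kM=M_0$.
\end{proof}

Let $M$ be a free abelian normal subgroup of a polycyclic-by-finite group $G$, and put $Q=G/M$ and $V=M\otimes\QQ$. We call the pair $(G,M)$ \emph{reduced} if
\begin{enumerate}[(a)]
\item $Q$ is virtually nilpotent;
\item $V$ is a semisimple $\QQ Q$-module;
\item for each simple submodule $W$ of $V$, the map $W\to\der(Q,W)$ that sends $w$ to the inner derivation $q\mapsto qw-w$ is bijective.
\end{enumerate}

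\begin{lemma}\label{reduce}
Given a polycyclic-by-finite group $G$, one can compute normal subgroups $D\leq M$ such that $D$ is omissible and $(G/D,M/D)$ is reduced.
\end{lemma}

\begin{proof}
By a theorem of Mal'cev, $G$ has a normal subgroup $P$ of finite index with $P'\leq\fit(G)$. We find one by running through the finite quotients of $G$. By Lemma \ref{omit}(i) we may factor out $P''$.

Compute the lower central series of $P$ until an index $i\geq2$ is reached for which $\gamma_i(P)/\gamma_{i+1}(P)$ is finite. Then $A=\gamma_i(P)$ is an abelian normal subgroup of $G$, and $V_1=A\otimes\QQ$ satisfies $[V_1,P]=V_1$. Choose $e\geq1$ such that $M_1=eA$ is torsion-free. Let $J$ consist of the elements of $\ZZ G$ whose image in $\End(V_1)$ lies in the radical of the image of $\QQ G$. This radical is the kernel of the trace form, so $JM_1$ can be computed. By Lemma \ref{omit}(ii) we may factor out $JM_1$. We keep the same letters for the images of $G$, $P$, $A$ and $M_1$, and we put $M=e'M_1$, where $e'\geq1$ is chosen so that $M$ is torsion-free.

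Now $A/M$ is finite and $P/A$ is nilpotent, so (a) holds. The module $V=V_1/JV_1$ is semisimple, which is (b), and $[V,P]=V$.

Let $W$ be a simple submodule of $V$. By Clifford's theorem $W$ is a direct sum of simple $P$-modules, and none of them is trivial. So $W^P=0$ and the map in (c) is injective. Let $\delta\in\der(Q,W)$. The finite group $A/M$ acts trivially on $W$, so $\delta$ vanishes on it. Let $W_0$ be one of the simple $P$-summands, and let $\delta_0\in\der(P/A,W_0)$ be the corresponding component of $\delta$. Suppose that $P_1$ is a normal subgroup of $P/A$ which acts trivially on $W_0$ and on which $\delta_0$ vanishes. If $z$ is central modulo $P_1$, then
$$(z-1)\delta_0(x)=(x-1)\delta_0(z)\qquad\text{for all }x\in P/A.$$
If $z$ acts trivially on $W_0$, this gives $\delta_0(z)=0$. Otherwise $z-1$ is an automorphism of the $P$-module $W_0$, and $\delta_0$ is inner. As we ascend the upper central series of $P/A$ the second case must occur, since $W_0$ is not trivial. After subtracting an inner derivation we may therefore assume that $\delta$ vanishes on $P/M$. Then $\delta$ takes its values in $W^P=0$. This proves (c).
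\end{proof}

\section{Derivations and generating tuples}

In this paper an \emph{order} is a ring $\Lambda$ whose additive group is free abelian of finite rank and for which $\Lambda\otimes\QQ$ is semisimple. Modules over an order are finitely generated, and a torsion-free module is a \emph{lattice}. Kernels, cokernels and groups of homomorphisms of such modules are computed by linear algebra over $\ZZ$.

Fix a surjective ring homomorphism $\ZZ G\to\Lambda$ onto an order. Let $I_G$ be the augmentation ideal and put
$$\Omega_G=\Lambda\otimes_{\ZZ G}I_G,\qquad\partial g=1\otimes(g-1).$$
Then $\partial\colon G\to\Omega_G$ is a derivation, and composition with $\partial$ identifies $\Hom_\Lambda(\Omega_G,W)$ with $\der(G,W)$ for every $\Lambda$-module $W$. If $G$ has a finite presentation on $k$ generators, then $\Omega_G$ is the quotient of $\Lambda^k$ by the vectors of Fox derivatives of the relators. So $\Omega_G$ and $\partial$ can be computed.

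We say that an abelian normal subgroup $C$ of $G$ is \emph{adapted to $\Lambda$} if every element of $C$ maps to $1\in\Lambda$ and the action of $\ZZ G$ on $C$ factors through $\Lambda$. In that case
$$\partial(cg)=\partial c+\partial g,\qquad\partial(gcg^{-1})=g\,\partial c\qquad(c\in C,\ g\in G).$$
Hence $\partial C$ is a submodule of $\Omega_G$, and the universal property gives $\Omega_G/\partial C=\Omega_{G/C}$. For a $d$-tuple $t$ in $G/C$, let $u_t\colon\Lambda^d\to\Omega_{G/C}$ be the homomorphism that sends the $i$th basis vector to $\partial t_i$. It is surjective if $t$ generates $G/C$.

The next lemma is a form of the familiar passage from group extensions to extensions of the augmentation ideal (see \cite{Gru}).

\begin{lemma}\label{linear}
Let $C$ be adapted to $\Lambda$. A generating $d$-tuple $t$ of $G/C$ is liftable if and only if $u_t$ lifts to a surjective homomorphism $\Lambda^d\to\Omega_G$.
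\end{lemma}

\begin{proof}
As $g_i$ runs through the coset $t_i$, the element $\partial g_i$ runs through all the preimages of $\partial t_i$ in $\Omega_G$. So it suffices to show that elements $g_i\in t_i$ generate $G$ if and only if the $\partial g_i$ generate $\Omega_G$.

Let $H=\langle g_1,\dots,g_d\rangle$. If $H=G$, the derivation rule shows that the $\partial g_i$ generate $\Omega_G$. Suppose that $H\neq G$. Since $CH=G$, the subgroup $C_0=C\cap H$ is a proper submodule of $C$, and
$$\delta(ch)=cC_0\qquad(c\in C,\ h\in H)$$
defines a non-zero derivation $G\to C/C_0$ that vanishes on $H$. The corresponding homomorphism $\Omega_G\to C/C_0$ is non-zero and kills every $\partial g_i$.
\end{proof}

\section{Lattices over orders}

We need two special cases of Algorithms A and B of Grunewald and Segal.

\begin{thm}\cite{GS}\label{gs}
One can decide whether two $k$-tuples of $n\times n$ integer matrices are simultaneously conjugate under $\GL_n(\ZZ)$. One can compute a finite generating set for the centralizer in $\GL_n(\ZZ)$ of such a tuple.
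\end{thm}

Thus we can decide whether two $\Lambda$-lattices are isomorphic, find an isomorphism by search when there is one, and compute generators of the automorphism group of a lattice.

We also need an effective form of the Jordan--Zassenhaus theorem. The argument is the classical one (see \cite[Section 26]{Rei}), and we include it to show that every step is effective.

\begin{lemma}\label{jz}
Given an order $\Lambda$ and an integer $r$, one can compute a finite list of $\Lambda$-lattices that contains, up to isomorphism, every $\Lambda$-lattice of $\ZZ$-rank at most $r$.
\end{lemma}

\begin{proof}
Suppose first that $\Lambda\otimes\QQ$ is a division algebra of dimension $n$, and fix a $\ZZ$-basis of $\Lambda$. The determinant of right multiplication by $x$ is a form of degree $n$ in the coordinates of $x$. Let $\kappa$ be the sum of the absolute values of its coefficients. Let $I$ be a left ideal of finite index $\nu$. By the pigeonhole principle, $I$ contains an element $x\neq0$ whose coordinates have absolute value at most $\nu^{1/n}$. Then $|\Lambda:\Lambda x|\leq\kappa\nu$, so $|I:\Lambda x|\leq\kappa$.

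A lattice $L$ of $\ZZ$-rank $kn$ has a series of $k$ submodules whose factors are isomorphic to non-zero left ideals. Choosing an element $x$ as above in each factor and lifting it to $L$, we obtain a free submodule of index at most $\kappa^k$. So $L$ is isomorphic to one of the finitely many lattices between $\Lambda^k$ and $\frac1{(\kappa^k)!}\Lambda^k$.

In general, the simple components of $\Lambda\otimes\QQ$ and their Schur indices can be computed \cite{FR,IR}. A search for matrix units then gives an explicit decomposition $\Lambda\otimes\QQ=\prod_iM_{k_i}(D_i)$ with $D_i$ a division algebra. Choose orders $\Delta_i$ in $D_i$, put $\Lambda'=\prod_iM_{k_i}(\Delta_i)$, and find $c\geq1$ with $c\Lambda'\subseteq\Lambda$. The $\Lambda'$-lattices are the modules $\bigoplus_iL_i^{k_i}$ with $L_i$ a $\Delta_i$-lattice, so those of rank at most $r$ can be listed. Finally, every $\Lambda$-lattice $L$ lies between $cL'$ and $L'$, where $L'$ is the $\Lambda'$-lattice $\Lambda'L$.
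\end{proof}

\begin{prop}\label{coset}
Let $X$ and $Y$ be modules over an order $\Lambda$. Given $f_0\in\Hom_\Lambda(X,Y)$ and a subgroup $U$ of finite index in $\Hom_\Lambda(X,Y)$, one can decide whether the coset $f_0+U$ contains a surjection.
\end{prop}

\begin{proof}
We first remove the torsion. Let $e\geq1$ annihilate the torsion subgroup of $Y$. Splitting $f_0+U$ into finitely many smaller cosets, we may assume that $U\leq e\Hom_\Lambda(X,Y)$. Then all $f\in f_0+U$ induce the same map $X\to Y/eY$. If this map is not surjective, the answer is negative, so suppose that it is. Let $\bar f\colon\bar X\to\bar Y$ be the map induced by $f$ modulo torsion. If $\bar f$ is surjective, the cokernel of $f$ is annihilated by $e$ and equal to $e$ times itself, so it is zero. Hence $f$ is surjective if and only if $\bar f$ is. The maps $\bar f$ form a coset of a subgroup of finite index in $\Hom_\Lambda(\bar X,\bar Y)$. So we may assume that $X$ and $Y$ are lattices.

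By Lemma \ref{jz} we can list the lattices $X_0$ that might occur as the kernel of a surjection $X\to Y$. Every extension
$$0\to X_0\to E\to Y\to0$$
splits over $\ZZ$. The extensions are therefore described by the derivations from the ring $\Lambda$ to the bimodule $\Hom_\ZZ(Y,X_0)$, taken modulo inner derivations. This quotient is computable, and it is finite because every extension splits over $\QQ$. So we can list the extensions up to equivalence.

For each extension in the list, decide whether $E\cong X$. If so, compose an isomorphism $X\to E$ with the map $E\to Y$. We obtain finitely many surjections $f_1,\dots,f_s\colon X\to Y$, and by construction the surjections from $X$ to $Y$ are exactly the maps $f_j\alpha$ with $\alpha\in\aut_\Lambda(X)$.

Choose $n\geq1$ with $n\Hom_\Lambda(X,Y)\leq U$. Using generators of $\aut_\Lambda(X)$, compute the orbits of $f_1,\dots,f_s$ in the finite set $\Hom_\Lambda(X,Y)/n\Hom_\Lambda(X,Y)$. The answer is positive if and only if one of these orbits meets the image of $f_0+U$.
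\end{proof}

\section{Abelian normal subgroups}

\begin{prop}\label{lift}
Let $G$ be polycyclic-by-finite, let $\ZZ G\to\Lambda$ be a given surjection onto an order, and let $C$ be an abelian normal subgroup adapted to $\Lambda$. Then one can decide whether a given generating tuple $t$ of $G/C$ is liftable.
\end{prop}

\begin{proof}
Let $d$ be the length of $t$. Put $L=\Lambda^d$, $X=\ker u_t$ and $Y=\partial C$, and choose a lift $v_0\colon L\to\Omega_G$ of $u_t$. The lifts of $u_t$ are the maps $v=v_0+h$ with $h\in\Hom_\Lambda(L,Y)$. Since $u_t$ is surjective and $v^{-1}(Y)=X$, such a map is surjective if and only if $v(X)=Y$. The restrictions $h|_X$ form a subgroup $U$ of $\Hom_\Lambda(X,Y)$. It has finite index, because $X\otimes\QQ$ is a direct summand of $L\otimes\QQ$. By Lemma \ref{linear}, $t$ is liftable if and only if $v_0|_X+U$ contains a surjection, and Proposition \ref{coset} decides this.
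\end{proof}

\begin{cor}\label{nilp}
Let $K$ be a normal subgroup of a finitely generated virtually nilpotent group $Q$. One can decide whether a given generating tuple $\tau$ of $Q/K$ is liftable to $Q$.
\end{cor}

\begin{proof}
Let $N=\fit(Q)$, which has finite index. The tuple $\tau$ has finitely many lifts to $Q/(K\cap N)$, and we examine in turn those that generate this group. So we may assume that $K\leq N$.

Let $t$ be any lift of $\tau$ to $Q$, and put $C=KN'/N'$. The images in $Q/N'$ of the lifts of $\tau$ are exactly the tuples that are congruent to the image of $t$ modulo $C$. By Lemma \ref{omit}(i), $\tau$ is liftable if and only if one of these tuples generates $Q/N'$. The subgroup $C$ of $Q/N'$ is adapted to the order $\ZZ[Q/N]$, so Proposition \ref{lift} applies.
\end{proof}

\section{A substitute for Gasch\"utz's lemma}

Recall that a quaternion algebra over a number field is \emph{totally definite} if the field is totally real and the algebra is ramified at every real place. This condition can be tested, since it says that the reduced norm is a totally positive definite quadratic form. For an order $\Lambda$, let $e_0$ be the sum of the identity elements of those simple components of $B=\Lambda\otimes\QQ$ that are totally definite quaternion algebras. We write $\mathbb A_f$ for the finite adeles of $\QQ$, and a subscript $p$ denotes tensor product with $\ZZ_p$. We use two classical facts.

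\begin{enumerate}[(F1)]
\item Let $\mathbf T$ be the $\QQ$-group of elements of reduced norm one in a finite-dimensional simple $\QQ$-algebra that is not a totally definite quaternion algebra. Then $\mathbf T(\QQ)$ is dense in $\mathbf T(\mathbb A_f)$ (strong approximation, \cite[Theorem 7.12]{PR}).
\item If $R$ is a semilocal ring and $d\geq2$, then any two surjective homomorphisms $R^d\to R$ differ by a product of elementary automorphisms of $R^d$ \cite{Bass}.
\end{enumerate}

The following result is in the spirit of Jacobinski's cancellation theorem \cite{Jac}. What matters for us is that the modulus is explicit and does not depend on the two maps.

\begin{prop}\label{orbit}
Let $Y$ be a module over an order $\Lambda$, let $\iota\colon Y\to\Lambda$ be a homomorphism with finite kernel and cokernel, and let $d\geq2$. One can compute an integer $m\geq1$ with the following property. If $u,u'\colon\Lambda^d\to Y$ are surjective homomorphisms such that
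$$u'-u\in m\Hom_\Lambda(\Lambda^d,Y)\qquad\text{and}\qquad e_0\,\iota(u'-u)=0,$$
then $u'=u\alpha$ for some automorphism $\alpha$ of $\Lambda^d$.
\end{prop}

\begin{proof}
Let $B_i$ be the simple components of $B$, and let $n_i^2$ be the dimension of $B_i$ over its centre. Let $\mathcal O$ be the product of the rings of integers of these centres.

Choose $y\in Y$ such that $c=\iota(y)$ is a positive integer. For $x\in Y$, the element $\iota(x)y-cx$ lies in the finite group $\ker\iota$. After replacing $y$ by a multiple, we may therefore assume that the map $j\colon\Lambda\to Y$, $\lambda\mapsto\lambda y$, satisfies $j\iota=c\cdot\mathrm{id}_Y$. Passing to a further multiple, we may also assume that
$$c\,\mathcal O\subseteq\Lambda\qquad\text{and}\qquad(d-1)n_i\text{ divides }c\text{ for all }i.$$
Note that $c$ annihilates the torsion subgroup of $Y$. We show that $m=c^5$ has the required property.

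Put $L=\Lambda^d$ and $L_\QQ=L\otimes\QQ$, and let $u,u'$ be as in the statement. Choose $\sigma\colon\Lambda\to L$ with $u\sigma=j$, and put $s=\sigma\iota$. Then $us=c\cdot\mathrm{id}_Y$. Hence $\pi=1-c^{-1}su$ is an idempotent endomorphism of $L_\QQ$ with $c\pi\in\End_\Lambda(L)$. Its image is the kernel of $u$ on $L_\QQ$, which is isomorphic to $B^{d-1}$ because $Y\otimes\QQ\cong B$.

Let $\mathbf H$ be the $\QQ$-group of $B$-automorphisms of $L_\QQ$ that have reduced norm one and act trivially on $e_0L_\QQ$. Let $\mathbf S$ be the subgroup of $\mathbf H$ defined by $u\beta=u$. The decomposition $L_\QQ=\pi L_\QQ\oplus(1-\pi)L_\QQ$ shows that $\mathbf S$ is the semidirect product of a vector group and of the norm one groups of the algebras $M_{d-1}(B_i^{\mathrm{op}})$ with $e_0B_i=0$. None of these algebras is a totally definite quaternion algebra. By (F1), $\mathbf S(\QQ)$ is dense in $\mathbf S(\mathbb A_f)$.

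Identify $Y\otimes\QQ$ with $B$ by means of $\iota$. The maps $u$ and $u'$ agree on $e_0L_\QQ$, so (F2), applied to $(1-e_0)B$, gives $g\in\mathbf H(\QQ)$ with $ug=u'$ on $L_\QQ$.

For a prime $p$, let $\mathcal K_p$ be the group of automorphisms of $L_p$ that are congruent to $1$ modulo $c\End(L_p)$. If $p\nmid c$, this is the whole automorphism group. We claim that for every $p$ there is
$$\alpha_p\in\mathbf H(\QQ_p)\cap\mathcal K_p\quad\text{with}\quad u\alpha_p=u'\text{ on }L\otimes\QQ_p.$$

If $p\nmid c$, then $\iota$ identifies $Y_p$ with $\Lambda_p$, and $e_0\in\mathcal O\subseteq\Lambda_p$. The claim follows from (F2), applied to the semilocal ring $(1-e_0)\Lambda_p$.

Suppose that $p\mid c$. Write $u'-u=c^5h$ and put $\gamma=1+c^4sh$. Then $u\gamma=u'$, the map $\gamma$ acts trivially on $e_0L_\QQ$, and $\gamma\in\mathcal K_p$. Since $sh$ is integral over $\ZZ$, the reduced norm $\nu=(\nu_i)$ of $\gamma$ lies in $1+c^4\mathcal O$. The $p$-adic logarithm and exponential allow us to define $z=(z_i)\in1+c^3\mathcal O_p$ by
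$$z_i=\exp\left(-\frac{\log\nu_i}{(d-1)n_i}\right).$$
Note that $z_i=1$ when $e_0B_i\neq0$. Put $\beta=1+(z-1)\pi$. Then $u\beta=u$, and $\beta$ acts trivially on the $e_0$-component. The reduced norm of $\beta$ has components $z_i^{(d-1)n_i}=\nu_i^{-1}$. Moreover
$$(z-1)\pi\in c\,(c\,\mathcal O_p)(c\pi)\subseteq c\End(L_p),$$
so $\beta\in\mathcal K_p$. Thus $\alpha_p=\beta\gamma$ proves the claim.

Consider the set of all $(\beta_p)\in\mathbf S(\mathbb A_f)$ such that $\beta_pg\in\mathcal K_p$ for every $p$. It contains $(\alpha_pg^{-1})$, and it is a coset of the open subgroup $\mathbf S(\mathbb A_f)\cap\prod_p\mathcal K_p$. So it contains some $\beta\in\mathbf S(\QQ)$. Then $\alpha=\beta g$ is an automorphism of $L$, it is congruent to $1$ modulo $c$, and $u\alpha=u'$ on $L_\QQ$. It follows that the values of $u\alpha-u'$ on $L$ are torsion elements of $cY$. As $c$ annihilates the torsion of $Y$, the group $cY$ is torsion-free. Hence $u\alpha=u'$.
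\end{proof}

\begin{prop}\label{subst}
Let $(G,M)$ be a reduced pair, let $Q=G/M$, and let $d\geq2$. One can compute a normal subgroup $K$ of $Q$ such that $Q/K$ is centre-by-finite and the following holds. If two generating $d$-tuples of $Q$ have the same image in $Q/K$, and one of them is liftable to $G$, then so is the other.
\end{prop}

\begin{proof}
If $M=1$ we take $K=Q$, so assume that $M\neq1$. Let $\Lambda$ be the image of $\ZZ G$ in $\End(M)$. By (b) it is an order, and $M$ is adapted to it. The derivation $q\mapsto q-1$ induces a homomorphism $\iota\colon\Omega_Q\to\Lambda$.

Every simple $B$-module $W$ occurs in $V=M\otimes\QQ$. The map
$$W=\Hom_B(B,W)\longrightarrow\Hom_B(\Omega_Q\otimes\QQ,W)=\der(Q,W)$$
induced by $\iota$ is the map in (c), so it is bijective. Since $B$ is semisimple, $\iota$ becomes an isomorphism over $\QQ$, and so it has finite kernel and cokernel. Let $m$ be the integer that Proposition \ref{orbit} provides for $Y=\Omega_Q$.

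Let $K_1$ be the kernel of the homomorphism from $Q$ to the finite group $(Y/mY)\rtimes\aut(Y/mY)$ defined by $\partial$ and by the action of $Q$. Let $K_0$ be the kernel of the homomorphism from $Q$ to the unit group of $e_0\Lambda$. It equals $C_G(M\cap e_0V)/M$, so it can be computed. Put $K=K_0\cap K_1$.

The unit group of an order in a totally definite quaternion algebra is centre-by-finite. Indeed, the reduced norm maps it with finite kernel to the units of the ring of integers of the centre, and the central units of the order map onto a subgroup of finite index. Hence $Q/K_0$ is centre-by-finite, and so is $Q/K$.

Let $t$ and $t'$ be generating $d$-tuples of $Q$ with the same image in $Q/K$. Since they agree modulo $K_1$, we have $\partial t_i'-\partial t_i\in mY$ for all $i$. Since they agree modulo $K_0$, we have $e_0\,\iota(\partial t'_i-\partial t_i)=e_0(t'_i-t_i)=0$. By Proposition \ref{orbit}, $u_{t'}=u_t\alpha$ for an automorphism $\alpha$ of $\Lambda^d$. If $v\colon\Lambda^d\to\Omega_G$ is a surjective lift of $u_t$, then $v\alpha$ is a surjective lift of $u_{t'}$. The result follows from Lemma \ref{linear}.
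\end{proof}

\begin{rem}
If $d\geq3$, no algebra $M_{d-1}(B_i^{\mathrm{op}})$ is a division algebra, and the two proofs above remain valid with $e_0$ replaced by $0$. In this case $K$ can be chosen of finite index in $Q$.
\end{rem}

\section{Finding a generating set of minimum size}

\begin{proof}[Proof of Theorem \ref{main}]
We can decide whether $G$ is trivial or cyclic, by testing whether it is abelian and computing its invariants. Once $d(G)$ is known, a generating set of that size is found by enumeration. So it suffices to decide, for a given $d\geq2$, whether $d(G)\leq d$.

By Lemma \ref{reduce} we may assume that $G$ has a given normal subgroup $M$ for which $(G,M)$ is reduced. Let $Q=G/M$, and compute $K$ as in Proposition \ref{subst}. Since $Q/K$ is centre-by-finite, its derived subgroup is finite by Schur's theorem. So the preimage $T$ in $Q/K$ of the torsion subgroup of the abelianization is finite, and $(Q/K)/T\cong\ZZ^r$ for some $r$. If $r>d$, then $d(G)>d$.

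Otherwise fix a basis $b_1,\dots,b_r$ of $\ZZ^r$. Let $\mathcal T$ be the set of generating $d$-tuples of $Q/K$ that map to $(b_1,\dots,b_r,0,\dots,0)$. It has at most $|T|^d$ elements, and we can list them. For each $\tau\in\mathcal T$ we proceed as follows.
\begin{enumerate}[(1)]
\item Use Corollary \ref{nilp} to decide whether $\tau$ is liftable to $Q$. If it is not, discard $\tau$.
\item If it is, find by enumeration one generating tuple $t_\tau$ of $Q$ that lifts $\tau$.
\item Use Proposition \ref{lift}, with $\Lambda$ the image of $\ZZ G$ in $\End(M)$, to decide whether $t_\tau$ is liftable to $G$. (If $M=1$, it is.)
\end{enumerate}

We claim that $d(G)\leq d$ if and only if some $t_\tau$ is liftable. One implication is clear. Conversely, let $g$ be a generating $d$-tuple of $G$. Every generating $d$-tuple of $\ZZ^r$ can be carried to $(b_1,\dots,b_r,0,\dots,0)$ by Nielsen transformations. Applying the same transformations to $g$, we may assume that its image $\tau$ in $Q/K$ belongs to $\mathcal T$. The image $t$ of $g$ in $Q$ generates $Q$, so $\tau$ is not discarded in step (1). Now $t$ and $t_\tau$ have the same image in $Q/K$, and $t$ is liftable. By Proposition \ref{subst}, $t_\tau$ is liftable as well.
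\end{proof}

\section{Epimorphisms onto virtually abelian groups}

\begin{proof}[Proof of Theorem \ref{epi}]
Find an abelian normal subgroup $A$ of finite index in $Q$, and put $F=Q/A$. There are finitely many epimorphisms $\psi\colon\Gamma\to F$, and they can be listed. It suffices to decide, for each of them, whether it is induced by an epimorphism $\Gamma\to Q$.

Choose preimages in $Q$ of the images under $\psi$ of the generators of $\Gamma$, and multiply them by unknown elements of $A$. The relators of $\Gamma$ give a finite system of linear equations over $A$, whose solutions correspond to the homomorphisms $\Gamma\to Q$ that induce $\psi$. If there is no solution, discard $\psi$. Otherwise we find one such homomorphism $\varphi_0$. The others are the maps $x\mapsto\delta(x)\varphi_0(x)$, where $\delta$ runs through the computable group $\der(\Gamma,A)$.

Let $R=\ker\psi$. The module $X=R/R'$ over the order $\ZZ F$ is computed by the Reidemeister--Schreier method. A homomorphism $\varphi$ that induces $\psi$ restricts to an element of $\Hom_{\ZZ F}(X,A)$, and $\varphi$ is surjective if and only if this restriction is. The restrictions form a coset of the image $U$ of $\der(\Gamma,A)$ in $\Hom_{\ZZ F}(X,A)$. By the inflation--restriction sequence, $\Hom_{\ZZ F}(X,A)/U$ embeds in the finite group $H^2(F,A)$. So Proposition \ref{coset} decides whether the coset contains a surjection.
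\end{proof}

\end{document}
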